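# A short proof that the weak-identification robust wild bootstrap is valid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill (2021) proposed a wild bootstrap for a Bierens conditional moment test in a nonlinear regression whose parameters may be weakly identified. His main theorem says that the bootstrap p-value is consistent uniformly in the test's nuisance parameter, and that the resulting robust tests control size uniformly. We give a short, self-contained proof, including the null limit theory on which the theorem rests. Under weak identification, the statistic, its bootstrap and its limit are one least squares map applied to three inputs. The proof needs one probabilistic lemma and removes Hill's Vapnik–Červonenkis assumption.

## 1. Previous results and what is new

Andrews and Cheng (2012, 2013) developed the limit theory of estimators under weak, semi-strong and strong identification. They also introduced least favourable (LF) and identification category selection (ICS) critical values for this setting. Hill (2021) combined their framework with the test of Bierens (1990) and a multiplier bootstrap in the style of Hansen (1996). His Theorem 4.2 gives the null limits of the test statistic. His main result, Theorem 6.2, gives bootstrap consistency and uniform size control.

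The only proof I know is Hill's. It derives the limit law of the estimator and expands the statistic in each regime. It then proves conditional equicontinuity of the bootstrap processes, and obtains uniformity from a Vapnik–Červonenkis (VC) condition on finite-sample distribution functions (his Assumption 6). The estimator's limit law and thirteen supporting results are proved in a separate supplement.

We prove both theorems, with three simplifications.

1. Under weak identification, an exact identity replaces the expansion. One continuity argument then covers the statistic and the bootstrap.
2. One inequality bounds the estimation error in every regime. The estimator's limit law is not needed as an input.
3. One unconditional central limit theorem, proved here, covers the scores and the multipliers together. No conditional empirical process theory or VC theory is used.

The conclusion is also stronger. Assumption 6 is dropped, and the supremum over the nuisance parameter moves inside the limit that defines asymptotic size.

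Hill's printed algorithm has two slips, and his proof uses some conditions that he does not list. Section 2 identifies them. Section 5, which is not part of the proof, shows that the two substantive repairs cannot be avoided.

Several standard devices are borrowed: Bernstein's blocks in the form of Eberlein (1984) and Yu (1994); the basic inequality of least squares (van de Geer 2000); the two-replicate argument of Hoeffding (1952), developed for the bootstrap by Bücher and Kojadinovic (2019); and the subsequence approach to size of Andrews and Guggenberger (2010).

## 2. Setting and theorem

### The model and the statistic

Under the null hypothesis,
$$y_t=\zeta'x_t+\beta'g_\pi(x_t)+\epsilon_t=\psi'd_\pi(x_t)+\epsilon_t,\qquad \psi=(\beta,\zeta),\quad d_\pi=(g_\pi,x).$$
Tuples are stacked as columns. Null distributions $P_\gamma$ are indexed by a compact metric space $\Gamma$. The parameter $\theta=(\psi,\pi)$ is a continuous function of $\gamma$. It lies in a set $\Psi^*\times\Pi^*$ contained in the interior of the compact optimization space $\Theta=\Psi\times\Pi$. Let $\hat\theta$ be the least squares estimator over $\Theta$, with residuals $\hat e_t$ and $\hat\sigma^2=n^{-1}\sum\hat e_t^2$.

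The test weights are $F_\lambda(x)=F(\lambda'\mathcal W(x))$, with $\lambda$ in a compact set $\Lambda$. Put $\omega(\beta)=\beta/|\beta|$, with a fixed unit vector as the value at $0$. For a unit vector $\omega$, let
$$D_{\omega,\pi}=(d_\pi,\ \dot g_\pi'\omega),\qquad \dot g_\pi=\partial g_\pi/\partial\pi'.$$
Write
$$\langle f,\tilde f\rangle=E_\gamma f(x_t)\tilde f(x_t)',\qquad \langle f,\tilde f\rangle_n=\frac1n\sum_t f(x_t)\tilde f(x_t)',$$
with norms $\|\cdot\|$ and $\|\cdot\|_n$.

Let $K_{\pi,\lambda}$ be the residual from projecting $F_\lambda$ on $d_\pi$, and $R_{\omega,\pi,\lambda}$ the residual from projecting it on $D_{\omega,\pi}$. Hats denote the same residuals for $\langle\cdot,\cdot\rangle_n$. With $\sigma^2=E_\gamma\epsilon_t^2$, set
$$v^2(\omega,\pi,\lambda)=\sigma^2\|R_{\omega,\pi,\lambda}\|^2,\qquad 
\hat v^2(\omega,\pi,\lambda)=\frac1n\sum_t\big(y_t-\hat\psi'd_\pi(x_t)\big)^2\hat R_{\omega,\pi,\lambda}(x_t)^2 .$$
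Hill's statistic is
$$T_n(\lambda)=\frac{N_n(\lambda)^2}{\hat v^2(\hat\omega,\hat\pi,\lambda)},\qquad N_n(\lambda)=\frac1{\sqrt n}\sum_t\hat e_tF_\lambda(x_t),\qquad \hat\omega=\omega(\hat\beta).$$

### The least squares map

A *fit* of a linear functional $Y$ is a minimizer $(\tau,\pi)$ of
$$\|\tau'd_\pi\|^2-2Y(\tau'd_\pi),$$
with $\tau=(\tau_\beta,\tau_\zeta)$ unrestricted and $\pi\in\Pi$. Equivalently, with $H_\pi=\langle d_\pi,d_\pi\rangle$,
$$\pi\text{ maximizes }Y(d_\pi)'H_\pi^{-1}Y(d_\pi),\qquad \tau=H_\pi^{-1}Y(d_\pi).\tag{1}$$
Using this fit, define
$$\Phi(Y)(\lambda)=\frac{Y(K_{\pi,\lambda})^2}{v^2(\omega(\tau_\beta),\pi,\lambda)}.$$
Define $\Phi_n$ in the same way from $\langle\cdot,\cdot\rangle_n$, $\hat K$ and $\hat v$.

Let $z_{jt}$ be independent $N(0,1)$ variables, independent of the data, and put
$$Z_n(f)=\frac1{\sqrt n}\sum_t\epsilon_tf(x_t),\qquad Z_n^j(f)=\frac1{\sqrt n}\sum_tz_{jt}f(x_t).$$
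Let $Z$ be the centred Gaussian process with covariance $\sigma^2\langle f,\tilde f\rangle$. For a candidate value $h=(\pi_1,b)\in\Pi^*\times\mathbb R^{k_\beta}$, put $m_h=b'g_{\pi_1}$ and $Y_h=Z+\langle\cdot,m_h\rangle$. The weak-identification limit and the bootstrap draws are
$$T_h=\Phi(Y_h),\qquad T^*_{j,h}=\Phi_n\big(\hat\sigma Z_n^j+\langle\cdot,m_h\rangle_n\big),\quad j=1,\dots,M.\tag{2}$$

**Agreement with Hill's formulas.** In his notation, $\mathcal G_\psi=-Z(d_\pi)$, $\mathcal D_\psi b=-\langle d_\pi,m_h\rangle$ and $\mathfrak Z_\psi=Z(K_{\pi,\lambda})$. So his $\pi^*$ and $\tau_\beta$ are given by (1). His numerator $\mathfrak T_\psi$ has four terms. The second and third cancel, because $H_\pi^{-1}\langle d_\pi,g_\pi\rangle b=(b,0)$. The fourth equals $\langle K_{\pi,\lambda},m_h\rangle$, because $K_{\pi,\lambda}\perp g_\pi$. Hence $\mathfrak T_\psi=Y_h(K_{\pi,\lambda})$.

The same algebra turns his bootstrap into (2), once two slips in his Section 6.2 are corrected.

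- His Step 2 drops the minus sign in the definition of $\mathcal G_{\psi,n}$. It must be restored in $\widehat{\mathcal G}^*_{\psi,n}$.
- In his formula for $\hat\tau^*_{\beta,n}$, the standardized process $\widehat{\mathcal G}^*_{\psi,n}$ must be multiplied back by $\widehat{\mathcal H}_{\psi,n}^{1/2}$. This does not affect the draws when $\beta$ is scalar.

### The p-values

Let $\mathcal F_{\lambda,h}$ be the distribution function of $T_h(\lambda)$, and $\hat{\mathcal F}_{\lambda,h}$ the empirical distribution function of the $M$ draws $T^*_{j,h}(\lambda)$. Put
$$p_n(\lambda,h)=1-\mathcal F_{\lambda,h}(T_n(\lambda)),\qquad \hat p_n(\lambda,h)=1-\hat{\mathcal F}_{\lambda,h}(T_n(\lambda)).$$
Let $p_n^\infty(\lambda)$ be the $\chi^2_1$ p-value of $T_n(\lambda)$. The robust p-values are
$$\hat p_n^{LF}(\lambda)=\max\Big\{p_n^\infty(\lambda),\ \sup_h\hat p_n(\lambda,h)\Big\},\qquad 
\hat p_n^{ICS}(\lambda)=\begin{cases}\hat p_n^{LF}(\lambda),&\mathcal A_n\le\kappa_n,\\ p_n^\infty(\lambda),&\mathcal A_n>\kappa_n.\end{cases}$$
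Here $\kappa_n\to\infty$, $\kappa_n=o(\sqrt n)$ and $\mathcal A_n^2=n\hat\beta'(\hat\Sigma_{\beta\beta})^{-1}\hat\beta/k_\beta$. With $\hat D=D_{\hat\omega,\hat\pi}$, the matrix $\hat\Sigma$ is
$$\hat\Sigma=\langle\hat D,\hat D\rangle_n^{-1}\,\hat V\,\langle\hat D,\hat D\rangle_n^{-1},\qquad \hat V=\frac1n\sum_t\hat e_t^2\hat D(x_t)\hat D(x_t)'.$$

Minimizers are arbitrary measurable selections, and probabilities are outer probabilities where necessary. A statistic is set to zero if its formula is undefined.

### Assumptions

Let $\bar\Pi$ be the convex hull of $\Pi$. For $s=(\pi,\lambda)\in S=\bar\Pi\times\Lambda$, collect all the functions we need in
$$u_s=(1,\ x,\ g_\pi,\ \operatorname{vec}\dot g_\pi,\ F_\lambda).$$
The following conditions hold for every $\gamma\in\Gamma$, with constants independent of $\gamma$. We write $\theta_0=(\beta_0,\zeta_0,\pi_0)$ for the parameter of $\gamma$.

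**(A1)** The sequence $(x_t,\epsilon_t)$ is strictly stationary, with $\beta$-mixing coefficients $\beta_{\rm mix}(l)\le Cl^{-6}$. Also $E[\epsilon_t|x_t]=0$ and $E[\epsilon_t^2|x_t]=\sigma^2>0$. The scores $\{\epsilon_tu_s(x_t):s\in S\}$ at different dates are uncorrelated.

**(A2)** The function $g$ is $C^2$ in $\pi$, $F$ is $C^1$, and $\mathcal W$ is bounded. The envelope
$$G_t=1+|\epsilon_t|+|x_t|+\sum_{i=0}^2\sup_{\pi\in\bar\Pi}|\partial_\pi^ig_\pi(x_t)|$$
satisfies $EG_t^6\le C$. The moments $\sigma^2$ and $\langle u_s,u_{\tilde s}\rangle$ are continuous in $\gamma$.

**(A3)** *Rank:* every matrix $\langle D_{\omega,\pi},D_{\omega,\pi}\rangle$ with $\pi\in\Pi$ is nonsingular. *Identification:* for $\pi\in\Pi\setminus\{\pi_0\}$, no $\omega'g_{\pi_0}$ lies in the $L^2(P_\gamma)$ span of $d_\pi$.

**(A4)** For every $\lambda$, $v(\omega,\pi,\lambda)>0$ at $(\omega(\beta_0),\pi_0)$. If $\beta_0=0$, this holds at every $(\omega,\pi)$.

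**(A5)** If $\beta_0=0$, then for every $h$ the fit of $Y_h$ is almost surely unique and has $\tau_\beta\ne0$, and every $\mathcal F_{\lambda,h}$ is continuous.

**Relation to Hill's assumptions.** (A1), (A2) and the rank condition come from his Assumption 1. (A4) is his Assumption 4. (A5) is his Assumptions 2 and 5(a), with continuity understood as in his remark after Theorem 6.1.

The identification condition is his standing assumption that $\pi$ is identified when $\beta\ne0$. Indeed, if $\omega'g_{\pi_0}=a'd_\pi$, then $((\varepsilon\omega,\zeta),\pi_0)$ and $((0,\zeta)+\varepsilon a,\pi)$ give the same regression function for every small $\varepsilon$.

I read his printed mixing exponent $qp(q-p)$ as $qp/(q-p)$, which exceeds $6$. I have also written out three things that his proof uses tacitly.

- The scores are serially uncorrelated. His covariance kernels use this, and it holds for martingale difference errors.
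- The space $\Gamma$ is compact, the bounds are uniform, and the moments are continuous in $\gamma$. This spells out the "uniform asymptotics" assumed in his Section 5. When $u_s$ is continuous in $x$, continuity of the moments follows from his weak continuity of $P_\gamma$ and the envelope bound.
- The envelopes hold along segments between points of $\Pi$, as his mean value arguments require.

### The theorem

**Theorem.** Assume (A1)–(A5), and let $M=M_n\to\infty$. In (a)–(c), the data follow any sequence $\gamma_n\to\gamma$, with parameters $\theta_n\to\theta_0$ and $b_n=\sqrt n\beta_n$. Population quantities are computed under $\gamma$.

**(a)** If $b_n\to b\in\mathbb R^{k_\beta}$, then $T_n\Rightarrow T_{(\pi_0,b)}$ in $C(\Lambda)$.

**(b)** If $|b_n|\to\infty$ and $\omega(\beta_n)\to\omega_0$, then
$$T_n\Rightarrow Z(R_{\omega_0,\pi_0,\cdot})^2/v^2(\omega_0,\pi_0,\cdot)\quad\text{in }C(\Lambda).$$
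This limit has $\chi_1^2$ marginals.

**(c)** If $\beta_0=0$, then for every $h$,
$$\sup_\lambda|\hat p_n(\lambda,h)-p_n(\lambda,h)|\le\sup_{\lambda,c}|\hat{\mathcal F}_{\lambda,h}(c)-\mathcal F_{\lambda,h}(c)|\overset{p}{\to}0.$$

**(d)** For $\hat p_n^\bullet=\hat p_n^{LF}$ or $\hat p_n^{ICS}$, and every $\alpha\in(0,1)$,
$$\limsup_{n\to\infty}\ \sup_{\gamma\in\Gamma,\ \lambda\in\Lambda}P_\gamma\big(\hat p_n^\bullet(\lambda)<\alpha\big)\le\alpha.$$

Parts (a) and (b) are Hill's Theorem 4.2. Parts (c) and (d) contain both parts of his Theorem 6.2.

## 3. The probabilistic lemma

Besides the textbook theorems of Lyapunov, Skorokhod and Pólya, we use two standard results.

*Rosenthal's inequality* (Rosenthal 1970). For independent centred random vectors $X_j$ of fixed dimension and $r\ge2$,
$$E\Big|\sum X_j\Big|^r\le C_r\Big\{\Big(\sum E|X_j|^2\Big)^{r/2}+\sum E|X_j|^r\Big\}.$$

*Kolmogorov's criterion* (a case of van der Vaart and Wellner 1996, Theorem 2.2.4). Let $X_n$ be continuous processes on a compact $S\subset\mathbb R^k$, tight at each point. If $E|X_n(s)-X_n(\tilde s)|^r\le C|s-\tilde s|^r$ for some $r>k$, then they are tight in $C(S)$.

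**Lemma.** Let $\gamma_n\to\gamma$.

(i) In probability, uniformly in $s$ and $\tilde s$,
$$\langle u_s,u_{\tilde s}\rangle_n\to\langle u_s,u_{\tilde s}\rangle,\qquad \frac1n\sum_t\epsilon_t^2u_s(x_t)u_{\tilde s}(x_t)'\to\sigma^2\langle u_s,u_{\tilde s}\rangle,\qquad \frac1n\sum_t(G_t^4-EG_t^4)\to0.$$

(ii) The processes $Z_n(u_s)$, $\sigma Z_n^1(u_s)$ and $\sigma Z_n^2(u_s)$ converge jointly in law in $C(S)$ to three independent copies of $Z(u_s)$.

*Proof.* By (A2), $s\mapsto u_s(x_t)$ has supremum and Lipschitz constant at most $CG_t$.

(i) Every summand has supremum and Lipschitz constant at most $CG_t^4$. Fix $(s,\tilde s)$. Discarding the terms with $G_t>A$ changes an average by at most $C/A^2$ in $L^1$. For fixed $A$, what remains has variance $O(1/n)$, because bounded variables $l$ dates apart have covariance $O(\beta_{\rm mix}(l))$. So each average minus its mean tends to zero. The first two means converge by (A2). The Lipschitz constants of the averages have bounded expectation, so a finite net gives uniformity.

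(ii) Put
$$\xi_t(s)=n^{-1/2}(\epsilon_t,\sigma z_{1t},\sigma z_{2t})\otimes u_s(x_t).$$
These variables are centred, serially uncorrelated, and obey the mixing bound in (A1). Let $\|\cdot\|_L$ be the supremum norm plus the Lipschitz constant. Then $E\|\xi_t\|_L^3\le Cn^{-3/2}$.

Cut $\{1,\dots,n\}$ into alternating long and short blocks, of lengths $\lceil n^{1/5}\rceil$ and $\lceil n^{1/6}\rceil$. The last block may be incomplete. Let $B_1,\dots,B_J$ be the sums of $\xi_t$ over the blocks of one kind, so $J=O(n^{4/5})$.

By the definition of $\beta_{\rm mix}$ and induction on $J$, their joint law is within $J\beta_{\rm mix}(\lceil n^{1/6}\rceil)=O(n^{-1/5})$ of the product law in total variation. We may therefore take them to be independent. Minkowski's inequality and the absence of serial correlation give, respectively,
$$\sum_jE\|B_j\|_L^3\le CJ\,(n^{1/5-1/2})^3\to0,\qquad \sum_jE|B_j(s)-B_j(\tilde s)|^2\le C|s-\tilde s|^2.\tag{3}$$

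To prove tightness of $\sum_j B_j$, replace $B_j$ by $B_j1\{\|B_j\|_L\le1\}$ minus its mean. The total change has expected supremum at most $2\sum_j E\|B_j\|_L^3\to0$. The new summands are $2$-Lipschitz and still satisfy the second bound in (3). By Rosenthal's inequality, the increments of their sum have $r$th moment at most $C_r|s-\tilde s|^r$ for every $r\ge2$. Kolmogorov's criterion applies.

The first bound in (3) is also Lyapunov's condition. The covariance kernel of $\sum_j B_j$ is $nE\xi_t(s)\xi_t(\tilde s)'$ times the fraction of dates covered. That fraction tends to $1$ for the long blocks and to $0$ for the short ones. Hence the long blocks have the stated Gaussian limit, and the short blocks tend to zero in $C(S)$. ∎

## 4. Proof of the theorem

By Skorokhod's theorem, we may assume that all the convergences in the Lemma hold almost surely. The samples and multipliers are carried along by drawing them from their conditional law given the quantities in the Lemma.

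Steps 1–4 are deterministic arguments at a fixed outcome outside a null set. By the rank condition and compactness, the projection coefficients defining $\hat K$ and $\hat R$ converge uniformly to those defining $K$ and $R$, which are continuous.

### Step 1. The estimation error in every regime

Let $\omega_n=\omega(\beta_n)$, and define
$$\delta=\big(\sqrt n(\hat\psi-\psi_n),\ |b_n|(\hat\pi-\pi_n)\big),\qquad 
\tilde D=\Big(d_{\hat\pi},\ \int_0^1\dot g_{\pi_n+r(\hat\pi-\pi_n)}'\,\omega_n\,dr\Big).$$
Then $\hat e_t=\epsilon_t-n^{-1/2}\Delta(x_t)$ exactly, where
$$\Delta=\sqrt n(\hat\psi-\psi_n)'d_{\hat\pi}+b_n'(g_{\hat\pi}-g_{\pi_n})=\delta'\tilde D .$$
We claim that
$$\delta=O(1).\tag{4}$$
Since $\sum\hat e_t^2\le\sum\epsilon_t^2$, we have $\|\Delta\|_n^2\le2Z_n(\Delta)=O(|\delta|)$. Suppose that $|\delta|\to\infty$ along a subsequence. Then $\|\Delta\|_n/|\delta|\to0$. Refine the subsequence so that $\hat\pi\to\bar\pi$, $\omega_n\to\omega$ and $\delta/|\delta|\to(a,c)$, a unit vector. Now pass to the limit using part (i) of the Lemma.

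If $\bar\pi=\pi_0$, we get $\|(a,c)'D_{\omega,\pi_0}\|=0$, contrary to the rank condition.

If $\bar\pi\ne\pi_0$, then $|b_n|/|\delta|\to\rho=|c|/|\bar\pi-\pi_0|$, and we get
$$\|a'd_{\bar\pi}+\rho\,\omega'(g_{\bar\pi}-g_{\pi_0})\|=0.$$
Identification forces $\rho=0$, so $c=0$. The rank condition then forces $a=0$. This contradiction proves (4).

### Step 2. The scale estimators

We have
$$|y_t-\hat\psi'd_\pi(x_t)-\epsilon_t|\le CG_t\big(|\hat\psi-\psi_n|+|\beta_n||\pi-\pi_n|\big).$$
By (4), the bracket tends to zero at $\pi=\hat\pi$. If $\beta_0=0$, it tends to zero uniformly in $\pi$.

In these cases, replacing the squared residuals by $\epsilon_t^2$ changes $\hat\sigma^2$, $\hat v^2$ and $\hat V$ by $o(1)\,n^{-1}\sum G_t^4=o(1)$. The Lemma therefore gives
$$\hat\sigma\to\sigma,\qquad \sup_{\omega,\lambda}|\hat v^2(\omega,\pi,\lambda)-v^2(\omega,\pi,\lambda)|\to0\tag{5}$$
at $\pi=\hat\pi$, and uniformly in $\pi$ if $\beta_0=0$.

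It also gives $\hat\Sigma=\sigma^2\langle\hat D,\hat D\rangle_n^{-1}+o(1)$. The eigenvalues of $\hat\Sigma$ thus stay away from $0$ and $\infty$, and
$$\mathcal A_n\asymp\sqrt n|\hat\beta|=|b_n|+O(1).\tag{6}$$

### Step 3. Weak identification and the bootstrap draws

Let $\beta_0=0$. Suppose that $Y_n(u_s)\to Y(u_s)$ in $C(S)$, and that $Y$ has a unique fit, with $\tau_\beta\ne0$. The criteria in (1) then converge uniformly on the compact set $\Pi$, so their maximizers converge. Hence so do $\tau$ and $\omega(\tau_\beta)$. By (5) and (A4),
$$\Phi_n(Y_n)\to\Phi(Y)\quad\text{uniformly on }\Lambda.\tag{7}$$

By (A5), this applies to the inputs $\hat\sigma Z_n^j+\langle\cdot,m_h\rangle_n$ for $j=1,2$. Therefore
$$(T^*_{1,h},T^*_{2,h})\Rightarrow\text{two independent copies of }T_h.\tag{8}$$

Now let $b_n\to b$, and take
$$Y_n(f)=\frac1{\sqrt n}\sum_t(y_t-\zeta_n'x_t)f(x_t)=Z_n(f)+\langle f,b_n'g_{\pi_n}\rangle_n .$$
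This input converges to $Y_{(\pi_0,b)}$. In the variable $\tau=\sqrt n(\beta,\zeta-\zeta_n)$, the residual sum of squares is
$$\text{constant}+\|\tau'd_\pi\|_n^2-2Y_n(\tau'd_\pi).$$
By (1), its unrestricted minimizer in $\tau$ is bounded uniformly in $\pi$. Since $\psi_0$ is interior, the constraint $\psi\in\Psi$ is eventually inactive for every $\pi$. Thus $\hat\theta$ corresponds to a fit $(\hat\tau,\hat\pi)$ of $Y_n$, with $\hat\omega=\omega(\hat\tau_\beta)$ and
$$N_n(\lambda)=Y_n(F_\lambda)-\langle F_\lambda,d_{\hat\pi}\rangle_n\,\hat\tau=Y_n(\hat K_{\hat\pi,\lambda}).$$
So $T_n=\Phi_n(Y_n)$ exactly for all large $n$, and (7) proves (a).

### Step 4. Semi-strong and strong identification

Let $|b_n|\to\infty$ and $\omega_n\to\omega_0$. By (4), both $|\hat\pi-\pi_n|$ and $|\hat\beta-\beta_n|/|\beta_n|$ are $O(1/|b_n|)$. Hence $\hat\theta\to\theta_0$, $\hat\omega\to\omega_0$, and each coordinate of $\tilde D-\hat D$ tends to zero in $\|\cdot\|_n$.

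Eventually $\hat\theta$ is interior and $\hat\beta\ne0$. The normal equations then say $\sum\hat e_t\hat D(x_t)=0$. We may therefore replace $F_\lambda$ in $N_n$ by $\hat R=\hat R_{\hat\omega,\hat\pi,\lambda}$. Since $\langle\hat D,\hat R\rangle_n=0$,
$$N_n(\lambda)=Z_n(\hat R)-\delta'\langle\tilde D-\hat D,\hat R\rangle_n .$$
The last term tends to zero uniformly in $\lambda$, by (4), Cauchy–Schwarz and $\|\hat R\|_n\le\|F_\lambda\|_n\le C$. The first term tends uniformly to $Z(R_{\omega_0,\pi_0,\lambda})$, a centred normal variable with variance $v^2(\omega_0,\pi_0,\lambda)$. With (5) and (A4), this proves (b).

### Step 5. The bootstrap distribution function

Return to the original probability spaces. Let $\hat\mu_n$ be the empirical law of $T^*_{1,h},\dots,T^*_{M,h}$ on $C(\Lambda)$, and let $\mu$ be the law of $T_h$. Take a bounded continuous $\varphi$ with $\int\varphi\,d\mu=0$. Exchangeability of the draws and (8) give
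$$E\Big(\int\varphi\,d\hat\mu_n\Big)^2\le\frac{\|\varphi\|_\infty^2}{M}+\big|E\,\varphi(T^*_{1,h})\varphi(T^*_{2,h})\big|\to0.$$
Countably many such functions determine weak convergence to $\mu$, because $C(\Lambda)$ is separable. Hence $\hat\mu_n\Rightarrow\mu$ in probability.

It remains to check that any nonrandom convergence $\mu_n\Rightarrow\mu$ implies convergence of the marginal distribution functions, uniformly in $(\lambda,c)$. By compactness, it suffices to work along sequences $\lambda_n\to\lambda$. The map $(T,\lambda)\mapsto T(\lambda)$ is continuous. So, under both $\mu_n$ and $\mu$, the law of $T(\lambda_n)$ converges weakly to $\mathcal F_{\lambda,h}$. This limit is continuous, and Pólya's theorem makes both convergences uniform in $c$. This proves (c).

### Step 6. Size

Choose a subsequence and points $(\gamma_n,\lambda_n)$ along which the rejection probability tends to the upper limit in (d). Refine it so that $\gamma_n\to\gamma$, $\lambda_n\to\lambda$, $\omega(\beta_n)$ converges, and either $|b_n|\to\infty$ or $b_n\to b$. All the arguments above hold along subsequences.

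If $|b_n|\to\infty$, both robust p-values are at least $p_n^\infty(\lambda_n)$. By (b), this is asymptotically uniform on $[0,1]$.

If $b_n\to b$, then $P(\mathcal A_n>\kappa_n)\to0$ by (6). Put $h=(\pi_0,b)$. With probability tending to one, both robust p-values are at least $\hat p_n(\lambda_n,h)$. By Step 5,
$$\hat p_n(\lambda_n,h)=1-\mathcal F_{\lambda,h}(T_n(\lambda_n))+o_p(1).$$
By (a) and (A5), this is asymptotically uniform on $[0,1]$.

In either case the limiting rejection probability is at most $\alpha$. This proves (d). ∎

## 5. Remarks on the original statements

**Serial correlation must be excluded.** Let $(x_t,\epsilon_t)$ repeat its previous value with probability $1/2$, and otherwise be redrawn independently from its stationary law. This chain is geometrically mixing, and the conditions on a single date are unaffected. The Lemma's proof applies with the covariance of $Z$ multiplied by $\sum_{l\in\mathbb Z}2^{-|l|}=3$. For fixed $\beta_0\ne0$, Step 4 gives $T_n(\lambda)\Rightarrow3\chi_1^2$. By (6), the ICS test uses the $\chi_1^2$ p-value with probability tending to one, so it over-rejects.

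**The sign must be corrected.** Take scalar $\beta$, $\beta_0=0$ and $h=(\pi_0,b)$. With the printed sign, the bootstrap fits $\hat\sigma Z_n^j-\langle\cdot,m_h\rangle_n$ but uses $\hat\sigma Z_n^j+\langle\cdot,m_h\rangle_n$ in its numerator. By Step 3 and the symmetry of $Z$, its limit has the law of
$$\{2Z(K)-Y_h(K)\}^2/v^2,$$
with $K$ and $v$ evaluated at the fit of $Y_h$.

Let $b\to\infty$, and write $K_0=K_{\pi_0,\lambda}$ and $R_0=R_{1,\pi_0,\lambda}$. Steps 1 and 4 apply to the limit problem, with $Z$ and $\langle\cdot,\cdot\rangle$ in place of their sample versions and $\Delta=\tau'd_\pi-m_h$. They give $Z(K)\to Z(K_0)$ and $Y_h(K)\to Z(R_0)$. Thus $T_h(\lambda)\Rightarrow\chi_1^2$. Since $K_0-R_0\perp R_0$, the law of the printed version tends instead to
$$\big(1+4\|K_0-R_0\|^2/\|R_0\|^2\big)\chi_1^2 .$$
Whenever $K_0\ne R_0$, the printed version is therefore inconsistent for all large $b$.

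**The occupation-time test does not inherit the level.** Hill's Theorems 6.3 and 6.4 concern a different test, which rejects when $\{\lambda:\hat p_n^\bullet(\lambda)<\alpha\}$ occupies more than a fraction $\alpha$ of $\Lambda$. Their level claim is imported from Hill (2018), and it fails in the stated generality.

Fix $\beta_0\ne0$ and $\alpha<1/2$. Choose $\lambda_1,\lambda_2$ whose residuals $R_{\omega_0,\pi_0,\lambda_i}$ are linearly independent. This is possible, for example, when $F=\exp$ and $\mathcal W(x_t)$ has infinite support. Let $\Lambda$ consist of two disjoint balls of equal radius around these points.

With probability tending to one, the ICS version rejects whenever $T_n$ exceeds the $\chi_1^2$ critical value $c_\alpha$ throughout either ball. Let $T$ be the limit in (b). As the radius shrinks, the limiting probability of that event tends to
$$P\big(\max\{T(\lambda_1),T(\lambda_2)\}>c_\alpha\big)>\alpha .$$
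So the level exceeds $\alpha$ for a sufficiently small fixed radius.

Hill's results on power under fixed alternatives are separate from the theorem proved here and are not revisited.

## References

Andrews, D. W. K. and Cheng, X. (2012). Estimation and inference with weak, semi-strong, and strong identification. *Econometrica* 80, 2153–2211.

Andrews, D. W. K. and Cheng, X. (2013). Maximum likelihood estimation and uniform inference with sporadic identification failure. *Journal of Econometrics* 173, 36–56.

Andrews, D. W. K. and Guggenberger, P. (2010). Asymptotic size and a problem with subsampling and with the m out of n bootstrap. *Econometric Theory* 26, 426–468.

Bierens, H. J. (1990). A consistent conditional moment test of functional form. *Econometrica* 58, 1443–1458.

Bücher, A. and Kojadinovic, I. (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. *Journal of Theoretical Probability* 32, 1145–1165. arXiv:1706.01031.

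Eberlein, E. (1984). Weak convergence of partial sums of absolutely regular sequences. *Statistics & Probability Letters* 2, 291–293.

Hansen, B. E. (1996). Inference when a nuisance parameter is not identified under the null hypothesis. *Econometrica* 64, 413–430.

Hill, J. B. (2018). A smoothed p-value test when there is a nuisance parameter under the alternative. arXiv:1511.04626.

Hill, J. B. (2021). Weak-identification robust wild bootstrap applied to a consistent model specification test. *Econometric Theory* 37, with online supplement. arXiv:1810.06348.

Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. *Annals of Mathematical Statistics* 23, 169–192.

Rosenthal, H. P. (1970). On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. *Israel Journal of Mathematics* 8, 273–303.

van de Geer, S. (2000). *Empirical Processes in M-Estimation*. Cambridge University Press.

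van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. *Annals of Probability* 22, 94–116.
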